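\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Independence of harmonic sums at most primes]{Independence of harmonic sums modulo $p^2$\\ at most primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo $p^2$, the harmonic sums $\sum_{0<l<p}l^{-j}$ are governed by the Bernoulli numbers $B_{p-1-j}$, which are expected to be algebraically independent as $p$ varies. We rule out large families of relations among them, allowing the coefficients of a relation to depend on $p$. For most primes, their generating series satisfies no linear differential equation modulo $x^K$ with at most $K/1000$ coefficients and degree $o(K/\log K)$. The number of coefficients is optimal up to the constant. For most primes the series also satisfies no algebraic differential equation of bounded size, and at least $K^{2/3-o(1)}$ of the $p$-adic zeta values $\zeta_p(k)$, $k\leq K$, are units at the same time.
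\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Harmonic sums and Bernoulli numbers}
Write $H_N(j)=\sum_{l=1}^N l^{-j}$, and let $B_n$ be the $n$-th Bernoulli number. For a prime $p\geq j+3$, Glaisher's congruence \cite{Gla00} reads
\begin{equation}\label{glaisher}
H_{p-1}(j)\equiv \frac{j}{j+1}\,p\,B_{p-1-j}\mod p^2.
\end{equation}
The same numbers give the residues of the $p$-adic zeta values: $\zeta_p(k)\equiv B_{p-k}/k$ modulo $p$ for $p\geq k+2$. They also measure the error in many supercongruences. Wolstenholme's congruence $\binom{2p}{p}\equiv 2$ modulo $p^3$, for instance, persists modulo $p^4$ exactly when $p$ divides $B_{p-3}$.

Rosen \cite{Ros16} gave an algorithm that proves supercongruences by expanding both sides in multiple harmonic sums, and he conjectured that it finds all of them. The conjecture requires that the numbers $B_{p-k}$ obey no hidden relations. His period conjecture makes this precise \cite[\S5.2]{Ros18}: no non-zero polynomial with rational coefficients should vanish modulo $p$ at $(B_{p-3},B_{p-5},\ldots,B_{p-2n-1})$ for all large $p$. The conjecture of Kaneko and Zagier \cite{KZ} on finite multiple zeta values points the same way.

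\subsubsection{The generating series}
We collect these numbers in the polynomial
\[
f_p(x):=\sum_{j=1}^{p-3}B_{p-1-j}\,x^j=B_{p-3}x^2+B_{p-5}x^4+\cdots\in\F_p[x].
\]
The coefficients are $p$-integral by the von Staudt--Clausen theorem. We study $f_p$ modulo $x^K$, with $p$ much larger than $K$. The conditions we consider have free parameters in $\F_p$, which may be chosen afresh for each prime. Examples are ``$f_p$ satisfies some differential equation of a given size'' and ``$f_p$ has few non-zero coefficients''. Such a condition places the vector of coefficients on a variety of large dimension. We show that for most primes the vector misses these varieties.

\subsection{Results}
Implied constants are absolute unless a subscript says otherwise, and $\pi(y)$ counts the primes up to $y$. Our first result treats linear differential equations.

\begin{theorem}\label{thlin}
Let $\alpha,\beta\geq 0$ and $K\geq 1000(\alpha+1)(\beta+1)$ be integers, and let $y\geq K^3$. Consider the primes $p\leq y$ for which there are polynomials $c,c_0,\ldots,c_\alpha\in\F_p[x]$ of degree at most $\beta$, with $c_0,\ldots,c_\alpha$ not all zero, such that
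\begin{equation}\label{ode}
c_0f_p+c_1f_p'+\cdots+c_\alpha f_p^{(\alpha)}\equiv c\mod x^K.
\end{equation}
The number of these primes is
\[
O\left(\frac{(\beta+1)\log K}{K}\,\pi(y)\right).
\]
\end{theorem}

The hypothesis on $K$ is best possible apart from the factor $1000$. Indeed, if $K<(\alpha+1)(\beta+1)$, then \eqref{ode} has a solution for every prime, by linear algebra. The case $\beta=0$ shows that the Taylor coefficients of $t/(e^t-1)$, read downwards from degree $p$, have linear complexity of the same order as a random sequence.

\begin{corollary}\label{corlin}
Let $2\leq K_0\leq y^{1/3}$. All but $O(\pi(y)\log K_0/K_0)$ primes $p\leq y$ have the following property. For every integer $K$ with $K_0\leq K\leq y^{1/3}$, the sequence
\[
\frac{B_{p-1-j}}{(p-1-j)!}\bmod p,\qquad 1\leq j\leq 2K,
\]
satisfies no linear recurrence over $\F_p$ of order at most $K/4000$.
\end{corollary}

The second result counts coefficients that are non-zero at one and the same prime.

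\begin{theorem}\label{thsparse}
Let $K\geq 2$ be an integer, $u\geq\sqrt K$, and $y\geq K^3$. The number of primes $p\leq y$ for which $f_p$ has at most $u$ non-zero coefficients in degrees below $K$ is
\[
O\left(\frac{u^3\log K}{K^2}\,\pi(y)\right).
\]
\end{theorem}

So if $\varepsilon>0$ and $K$ is large, then for all but $\varepsilon\pi(y)$ primes $p\leq y$ there are $\gg(\varepsilon K^2/\log K)^{1/3}$ odd integers $k\leq K$ with $\zeta_p(k)\in\Z_p^\times$. By \eqref{glaisher}, each of the corresponding sums $H_{p-1}(k-1)$ is divisible by $p$ exactly once.

The third result allows non-linear equations. It is a counterpart modulo $p$ of H\"older's theorem \cite{Hol87} on the Gamma function.

\begin{theorem}\label{thalg}
Let $\alpha\geq 0$, $\delta\geq 1$ and $K\geq 2$ be integers. Consider the primes $p$ for which there is a non-zero $P\in\F_p[x,X_0,\ldots,X_\alpha]$ of total degree at most $\delta$ with
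\[
P\big(x,f_p,f_p',\ldots,f_p^{(\alpha)}\big)\equiv 0\mod x^K.
\]
Their upper density among all primes is $O_{\alpha,\delta}\big(K^{-1/(\alpha+4)}\log K\big)$.
\end{theorem}

\begin{remark}
These theorems are unconditional, but they fall short of the conjectures in \cite{Ros16,Ros18}. In particular, they do not show for any specified $k$ that $p\nmid B_{p-k}$ for infinitely many $p$. The exponent $2/3$ coming from Theorem \ref{thsparse} should be $1$.
\end{remark}

\subsection{Outline}
Section \ref{secred} compares $f_p$ with series of harmonic sums that do not depend on $p$. Section \ref{sectec} explains how the comparison limits the number of exceptional primes. The two inputs it needs are a bound on denominators (Section \ref{secden}) and a zero estimate (Section \ref{secalg}). Theorems \ref{thlin} and \ref{thsparse} are deduced from a single rank theorem in Section \ref{seclin}, and Theorem \ref{thalg} is proved in Section \ref{secnon}.

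\subsection{Recent related work}
Matsusaka \cite{Mat26} found the first non-zero finite multiple zeta value of positive weight, by showing that infinitely many $p$ fail to divide one of $B_{p-3}$ and $B_{p-5}$. Bachmann \cite{Bac26} settled the case of $B_{p-3}$ alone, and \cite{Qua26} gives a positive proportion of such primes. We owe our starting point to \cite{Mat26,Bac26}: a fixed integer determinant that is not too large cannot lose much rank modulo many primes. Those papers exclude the vanishing of specified values of small weight. Here the Bernoulli numbers stay unknown, and we use only that they contribute little to the rank.

Other ingredients have precedents in work on real zeta values. Fischler \cite{Fis21} used many derivatives, at a logarithmic cost in denominators, to show that the odd zeta values up to $\zeta(K)$ span a $\Q$-vector space of dimension $\gg\sqrt{K/\log K}$. Integer dilations, together with zeros at rational points, were used to remove unwanted zeta values in \cite{FSZ19,LY20}. That method now gives $\gg\sqrt{K\log\log K/\log K}$ irrational values \cite{FLSZ26}. We use dilations by fractions $a/b$, and the exponent $2/3$ comes from letting both $a$ and $b$ grow. Our zero estimate follows the pattern of Shidlovskii's lemma \cite[Chapter 3]{Shi89}, with a shift in place of a derivation.

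At the other end of the range of indices, \cite{Che26} shows that almost every prime $p$ divides no $B_{2k}$ with $2k$ below about $\sqrt p$.

\section{Reduction to harmonic sums}\label{secred}
The aim of this section is to write $f_p$ as a series with rational coefficients independent of $p$, plus a translate of a single polynomial of degree less than $p$.

\subsection{Translation}
For an integer $M\geq 0$, put
\[
h_M(x):=\sum_{0<l<M}\frac{l}{(l+x)^2}.
\]
For $M\geq1$ the coefficient of $x^j$ in $h_M$ is $(-1)^j(j+1)H_{M-1}(j+1)$. For a prime $p\geq5$, let $\Psi_p\in\F_p[t]$ be the reduction of
\[
B_{p-1}(t)-B_{p-1}=\sum_{j=1}^{p-1}\binom{p-1}{j}B_{p-1-j}\,t^j,
\]
where $B_n(t)$ is the Bernoulli polynomial. It has degree $p-1$.

\begin{lemma}\label{lemtrans}
For $0\leq M\leq p$, we have $h_M(x)\equiv f_p(x)-\Psi_p(M+x)$ in $\F_p[x]/(x^{p-2})$.
\end{lemma}

\begin{proof}
We have $\binom{p-1}{j}\equiv(-1)^j$ modulo $p$, and $B_{p-1-j}=0$ for odd $j\leq p-4$. This gives the case $M=0$. Next, $\Psi_p(t+1)-\Psi_p(t)=-t^{p-2}$. At $t=x$ this is zero modulo $x^{p-2}$. For $0<l<p$,
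\[
(l+x)^{p-2}=\frac{l+x^p}{(l+x)^2}\equiv\frac{l}{(l+x)^2}\mod x^{p}.
\]
Now sum over $0\leq l<M$.
\end{proof}

\subsection{Dilation}
From here on $\lambda=a/b$ is a positive rational number in lowest terms, $r\geq0$ is an integer, and
\[
t=r+x,\qquad \partial=d/dx.
\]

\begin{definition}
We set $g_\lambda(r,x):=h_{a\lfloor r/b\rfloor}(\lambda x)$.
\end{definition}

Let $\bar r$ be the least non-negative residue of $r$ modulo $b$. Then $a\lfloor r/b\rfloor+\lambda x=\lambda(t-\bar r)$. So for $p>\max(ar,b,3)$, Lemma \ref{lemtrans} gives
\begin{equation}\label{key}
g_\lambda(r,x)\equiv f_p(\lambda x)-\Psi_p\big(\lambda(t-\bar r)\big)\mod (p,x^{p-2}).
\end{equation}
The first term on the right does not involve $r$. The second is a polynomial in $t$ on each residue class modulo $b$.

We also need the change in $g_\lambda$ when $r$ increases by one. It is zero unless $b\mid r+1$. In that case the new terms have $l=\lambda(r+1)-i$ with $1\leq i\leq a$, and $l+\lambda x=\lambda(t-\tau_i)$ where $\tau_i=ib/a-1$. Hence
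\begin{equation}\label{step}
g_\lambda(r+1,x)-g_\lambda(r,x)=\frac{\mathbf 1_{b\mid r+1}}{\lambda}\sum_{i=1}^{a}\left(\frac{1}{t-\tau_i}-\frac{x}{(t-\tau_i)^2}\right).
\end{equation}

\section{Summary of the technique}\label{sectec}
Fix positive integers $n$ and $s$. To a function $G(r,x)$ that is regular at $x=0$ we attach a \emph{row}, namely the list of the coefficients of $x^0,\ldots,x^{s-1}$ in $G(r,x)$ for $0\leq r\leq n$.

We will build a rational matrix out of the rows of functions such as $x^i\partial^j\big(A(t)g_\lambda(r,x)\big)$, with $A$ a polynomial. By \eqref{key}, its reduction modulo $p$ is a sum of two matrices. The one coming from $\Psi_p$ has small rank when $p$ is not too large, because $\Psi_p$ has degree less than $p$. The one coming from $f_p$ has small rank when $f_p$ satisfies a functional equation, whatever the coefficients of that equation are. The following lemma, which is the counting step of \cite{Mat26,Bac26}, then bounds the number of such primes.

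\begin{lemma}\label{lemcount}
Let $N\geq2$, and take a rational matrix with $R$ linearly independent rows. Suppose that multiplying it by some positive integer with no prime factor above $N$ gives an integer matrix with entries at most $e^\Theta$ in absolute value. Then the number of primes $p>N$ modulo which the matrix has rank at most $3R/4$ is at most
\[
\frac{4\Theta+2\log R}{\log N}.
\]
\end{lemma}

\begin{proof}
Choose a non-zero $R\times R$ minor of the integer matrix. By Hadamard's inequality, its absolute value is at most $(\sqrt R\,e^{\Theta})^R$. By the Smith normal form, its valuation at each of the primes in question is at least $R/4$. So the sum of $\log p$ over these primes is at most $4\Theta+2\log R$.
\end{proof}

It remains to keep $\Theta$ small and to prove that the rows are independent over $\Q$.

\section{Denominators}\label{secden}
The logarithm of the common denominator of the first $K$ coefficients of $h_M$ is of order $KM$. Multiplying by a binomial coefficient that cancels the poles brings this down to $M\log K$.

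\begin{definition}
A \emph{block of length $k$} is a polynomial
\[
P(z)=\frac{1}{k!}\prod_{i\in J}(z-i),
\]
where $J$ is $\{1,\ldots,k\}$ with at most one element removed.
\end{definition}

\begin{lemma}\label{lemden}
Let $K\geq 2$ and $M\geq K^2$ be integers. There is a positive integer $\Omega(M,K)$, with no prime factor above $M$ and with $\log\Omega(M,K)=O(M\log K)$, that has the following property. If $P$ is a block of length at most $M$ and $z_0\in\{0,\ldots,M\}$, then the coefficients of $x^0,\ldots,x^{K-1}$ in $\Omega(M,K)P(z_0+x)$ are integers.

Moreover, the absolute values of the coefficients of $P(z_0+x)$ sum to at most $2^{2M+1}$.
\end{lemma}

\begin{proof}
Let $k$ be the length of $P$. Each of the first $K$ coefficients is a sum of terms $\frac{1}{k!}\prod_{i\in J'}(z_0-i)$, where $J'$ omits at most $K$ elements of $\{1,\ldots,k\}$. For each prime power $q^e\leq k$, at least $\lfloor k/q^e\rfloor-K$ of the factors $z_0-i$ are divisible by $q^e$. So such a term has $q$-adic valuation at least $-K\lfloor\log_qM\rfloor$. The valuation is also at least $-v_q(M!)$. We may therefore take
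\[
\Omega(M,K)=\prod_{q\leq M}q^{\min(K\lfloor\log_qM\rfloor,\ v_q(M!))}.
\]
Since $\log M\leq 2\log(M/K)$, the estimates of Chebyshev and Mertens give
\[
\log\Omega(M,K)\leq K\,\pi(M/K)\log M+\sum_{M/K<q\leq M}\frac{M\log q}{q-1}=O(M\log K).
\]
The sum in the last assertion is at most $\frac{1}{k!}\prod_{i=1}^k(z_0+1+i)=\binom{z_0+1+k}{k}$.
\end{proof}

With $n$ as in Section \ref{sectec}, we put
\[
\varphi_a(t):=\binom{at-1}{an}=\frac{1}{(an)!}\prod_{i=1}^{an}(at-i).
\]
Let $r\leq n$ and $0<l<a\lfloor r/b\rfloor$. Then $l+\lambda x=(at-i_l)/b$, where $i_l=ar-bl$ lies between $1$ and $an$. Therefore
\begin{equation}\label{blocks}
\varphi_a(t)^2g_\lambda(r,x)=\sum_{0<l<a\lfloor r/b\rfloor}l\,b^2\left(\frac{\varphi_a(t)}{at-i_l}\right)^2.
\end{equation}
Each quotient on the right is a block of length $an$ evaluated at $ar+ax$. Note also that $\binom tk$ is a block of length $k$ evaluated at $r+1+x$.

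\section{The algebra of shifts}\label{secalg}
In this section we prove that a combination of the functions $\partial^jg_\lambda$ cannot vanish to high order at $x=0$ for many values of $r$.

\subsection{The ring $\cR$}
Let $\cR_0$ be the group algebra over $\C(t)[x]$ of the group of complex roots of unity, with basis elements written $\chi_\zeta$. Here $t$ and $x$ are independent variables. We let $\partial$ act on $\cR_0$ as $\partial/\partial t+\partial/\partial x$, with $\partial\chi_\zeta=0$. Following \eqref{step}, we put
\[
\rho_\lambda:=\frac1a\Bigg(\sum_{\zeta^b=1}\zeta\chi_\zeta\Bigg)\sum_{i=1}^a\left(\frac{1}{t-\tau_i}-\frac{x}{(t-\tau_i)^2}\right)\in\cR_0.
\]
The element $\partial^j\rho_\lambda$ has degree at most $1$ in $x$. Its coefficients vanish at $t=\infty$, and their poles are among the $\tau_i$, with order at most $j+2$.

\begin{definition}
Let $\cR$ be the polynomial ring over $\cR_0$ in variables $Y_{\lambda,j}$, for $\lambda\in\Q_{>0}$ and $j\geq0$. The \emph{shift} is the $\C[x]$-algebra endomorphism $T$ of $\cR$ with
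\[
Tt=t+1,\qquad T\chi_\zeta=\zeta\chi_\zeta,\qquad TY_{\lambda,j}=Y_{\lambda,j}+\partial^j\rho_\lambda.
\]
A \emph{monomial} is a product of one $\chi_\zeta$, a power of $x$, and finitely many of the $Y_{\lambda,j}$. The monomials form a $\C(t)$-basis of $\cR$, and \emph{coordinates} are taken in this basis.
\end{definition}

For $\xi\in\cR$ and an integer $r\geq0$, we obtain $\xi(r,x)\in\C(x)$ by substituting
\[
t\mapsto r+x,\qquad \chi_\zeta\mapsto\zeta^r,\qquad Y_{\lambda,j}\mapsto\partial^jg_\lambda(r,x).
\]
Equation \eqref{step} shows that $(T\xi)(r,x)=\xi(r+1,x)$.

\subsection{The zero estimate}

\begin{proposition}\label{propzero}
Let $\cB$ be a set of $\mu$ monomials, of degree at most $d$ in $x$, whose $\C(t)$-span is stable under $T$. Let $Q\in\C[t]$ be non-zero, and suppose that for $\omega\in\cB$ and $0\leq k<\mu$ the coordinates of $Q\,T^k\omega$ are polynomials of degree at most $\kappa$.

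Let $\xi$ be a non-zero element of the span of $\cB$ whose coordinates are polynomials of degree less than $N$. Suppose $s>d$, $n\geq\mu$, and $\xi(r,x)\equiv0$ modulo $x^s$ for $0\leq r\leq n$. Then
\[
(s-d)(n-\mu)\leq\mu(N+\kappa).
\]
\end{proposition}

The proof rests on a lemma.

\begin{lemma}\label{lemstable}
Every non-zero $T$-stable $\C(t)$-subspace $U\subset\cR$ contains an element $\chi_\zeta W(x)$ with $W\in\C[x]$ non-zero.
\end{lemma}

\begin{proof}
Choose a non-zero $w\in U$ whose degree $e$ in the variables $Y_{\lambda,j}$ is least, and, subject to this, with the fewest monomials of degree $e$. Scale $w$ so that one of these monomials has coefficient $1$, and let $\chi_\zeta$ be the factor appearing in that monomial. Modulo terms of lower degree, $T$ multiplies each monomial by a root of unity. So $Tw-\zeta w\in U$ has fewer monomials of degree $e$, and minimality forces $Tw=\zeta w$.

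If a monomial of degree $e$ with factor $\chi_{\zeta'}$ has coefficient $A(t)\neq0$ in $w$, then $\zeta'A(t+1)=\zeta A(t)$. Letting $t\to\infty$ gives $\zeta'=\zeta$, and then $A$ is constant. This proves the lemma if $e=0$.

Suppose $e\geq1$. The operators $\partial/\partial Y_{\lambda,j}$ commute with $T$. Applying $e-1$ of them to $w$, we obtain an element
\[
w'=\chi_\zeta\sum_{\lambda,j}c_{\lambda,j}(x)Y_{\lambda,j}+w_0,\qquad Tw'=\zeta w',
\]
with $w_0\in\cR_0$ and with the $c_{\lambda,j}\in\C[x]$ not all zero. Hence for every $r\geq 0$,
\begin{equation}\label{poles}
\sum_{\lambda,j}c_{\lambda,j}(x)\,\partial^jg_\lambda(r,x)=w'(0,x)-\zeta^{-r}w_0(r,x).
\end{equation}
The number of poles of the right hand side, as a function of $x$, is bounded independently of $r$.

Take the largest $\lambda$ that occurs on the left, and for this $\lambda$ the largest $j$. If $l$ is a sufficiently large prime, then $c_{\lambda,j}(-l/\lambda)\neq0$, and $l\lambda'/\lambda\notin\Z$ for each $\lambda'<\lambda$ that occurs. The poles of $g_{\lambda'}$ lie in $\frac{1}{\lambda'}\Z$. So for all large $r$, the left hand side of \eqref{poles} has a pole of order $j+2$ at $x=-l/\lambda$. There are infinitely many such $l$, which is a contradiction.
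\end{proof}

\begin{proof}[Proof of Proposition \ref{propzero}]
Let $\sigma\leq\mu$ be maximal such that $\xi,T\xi,\ldots,T^{\sigma-1}\xi$ are linearly independent over $\C(t)$. Their span $U$ is $T$-stable. It has the basis $\xi_k=Q\,T^k\xi$, $0\leq k<\sigma$, whose coordinates are polynomials of degree at most $N+\kappa$. Let $\Delta\in\C[t]$ be a non-zero $\sigma\times\sigma$ minor of the matrix of coordinates. Then $\deg\Delta\leq\mu(N+\kappa)$.

Take $\chi_\zeta W(x)\in U$ as in Lemma \ref{lemstable}. It lies in the span of $\cB$, so $\deg W\leq d$. Its coordinates are constants, so Cramer's rule gives
\[
\Delta(t)\,\chi_\zeta W(x)=\sum_{k<\sigma}\Delta_k(t)\,\xi_k,\qquad \Delta_k\in\C[t].
\]
For $0\leq r\leq n-\mu$ we have $\xi_k(r,x)=Q(r+x)\,\xi(r+k,x)\equiv0$ modulo $x^s$. Thus $x^s$ divides $\Delta(r+x)W(x)$, and $\Delta$ vanishes to order at least $s-d$ at each such $r$.
\end{proof}

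\section{Linear equations}\label{seclin}

\subsection{The rank theorem}
Let $m,d,E,F$ be positive integers, and put
\[
\Lambda=\{a/b: 1\leq a\leq E,\ 1\leq b\leq F\},\qquad \nu=md\,|\Lambda|,\qquad s=14E\nu.
\]
For a prime $p>F$, let $V_p\subset\F_p[x]/(x^s)$ be the span of the $\nu$ elements
\[
x^i\,\partial^j\big(f_p(\lambda x)\big),\qquad 0\leq i<d,\quad 0\leq j<m,\quad\lambda\in\Lambda.
\]
For $p\leq F$ we set $V_p=0$.

\begin{theorem}\label{thrank}
For $y\geq s^3$, the number of primes $p\leq y$ with $\dim V_p\leq\nu/4$ is
\[
O\left(\frac{dF^2\log s}{\nu}\,\pi(y)\right).
\]
\end{theorem}

\begin{proof}
We may assume $dF^2\leq\nu/32$, since otherwise the bound is trivial. Put
\[
n=\left\lceil\frac{4dF^2y}{E\nu}\right\rceil,\qquad N=4En.
\]
Then $n\geq56y/s\geq 56s^2$, $N\geq y^{2/3}$, and
\begin{equation}\label{sizeN}
\frac{16dF^2y}{\nu}\leq N\leq\frac{32dF^2y}{\nu}.
\end{equation}
We form the matrix whose rows are attached to the functions
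\begin{equation}\label{rows}
x^i\,\partial^j\left(\binom tk\varphi_a(t)^2\,g_\lambda(r,x)\right),
\end{equation}
for $0\leq i<d$, $0\leq j<m$, $\lambda=a/b\in\Lambda$ and $0\leq k<N/2$. There are $R=\nu N/2$ rows. The polynomial $A(t)=\binom tk\varphi_a(t)^2$ has degree less than $N$.

\medskip
\emph{The rows are independent.} Let $\cB$ consist of the $\nu$ monomials $x^iY_{\lambda,j}$, with $i,j,\lambda$ as above, and of the monomials $x^i\chi_\zeta$ with $i\leq d$ and $\zeta$ of order at most $F$. Its span is $T$-stable, and its cardinality satisfies
\[
F\leq\nu\leq\mu\leq\nu+2dF^2\leq\tfrac{17}{16}\nu.
\]
For $\omega\in\cB$ and $k<\mu$, the coordinates of $T^k\omega$ are bounded at infinity. Their poles have order at most $m+1$, and lie at rational points of $(-\mu,F)$ with denominator at most $E$. There are at most $2\mu E^2$ such points. So in Proposition \ref{propzero} we can take $\kappa=4\mu mE^2\leq s^2\leq n$. We also have $\mu\leq n/2$.

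By the Leibniz rule, a non-trivial linear combination of the functions \eqref{rows} has the form $\xi(r,x)$, where $\xi$ is in the span of $\cB$ and has polynomial coordinates of degree less than $N$. We have $\xi\neq0$. To see this, fix a pair $(i,\lambda)$ that occurs, take the largest $j$ that occurs with it, and look at the coordinate of $x^iY_{\lambda,j}$. If the same combination of rows were zero, Proposition \ref{propzero} would give $(s-d)n/2\leq5\mu En$. Then $s\leq d+10\mu E<14E\nu$, which is false.

\medskip
\emph{The entries are small.} Put $K=s+m\leq2s$, so that $N\geq K^2$. Each entry is an integer of size at most $K^m$ times one of the first $K$ coefficients of $A(t)g_\lambda(r,x)$. By \eqref{blocks}, this last function is a sum of at most $N$ terms. Each term is an integer at most $NF^2$ times a product of three blocks of length at most $N$, and in two of the blocks $x$ is scaled by $a\leq E$. By Lemma \ref{lemden}, the entries have the common denominator $\Omega(N,K)^3$, and their absolute values are at most $K^mN^2F^2E^K2^{6N+3}$. So Lemma \ref{lemcount} applies with $\Theta=O(N\log s)$.

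\medskip
\emph{The rank drops.} Suppose $N<p\leq y$ and $\dim V_p\leq\nu/4$. The polynomials $A$ are $p$-integral, and $p-2\geq s+m$. By \eqref{key}, the function \eqref{rows} is congruent modulo $(p,x^s)$ to
\[
x^i\,\partial^j\big(A(t)f_p(\lambda x)\big)-x^i\,\partial^j\big(A(t)\Psi_p(\lambda(t-\bar r))\big).
\]
The first term lies in the span of the functions $t^e\,v(x)$, with $e<N$ and $v\in V_p$. This span has dimension at most $\nu N/4$. The second term lies in the span of the functions
\[
x^i\,t^e\,\mathbf 1_{r\equiv c\ (\mathrm{mod}\ b)},\qquad i<d,\quad e<N+p,\quad 0\leq c<b\leq F.
\]
By \eqref{sizeN}, there are at most $2dF^2y\leq\nu N/8$ of these. So the matrix has rank at most $3\nu N/8=3R/4$ modulo $p$.

\medskip
Lemma \ref{lemcount} now shows that the number of such primes is $O(N\log s/\log N)$. The primes $p\leq N$ obey the same bound. The theorem follows from \eqref{sizeN} and $\log N\geq\frac23\log y$.
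\end{proof}

\subsection{Differential equations}

\begin{proof}[Proof of Theorem \ref{thlin}]
Apply Theorem \ref{thrank} with
\[
E=F=1,\qquad d=8(\beta+1),\qquad m=\left\lfloor\frac{K}{15d}\right\rfloor\geq8(\alpha+1).
\]
Then $\nu=md$ and $s+m\leq15md\leq K$.

Suppose \eqref{ode} holds, and put $L=\sum_jc_j\partial^j$ in the Weyl algebra over $\F_p$. The space $V_p$ is obtained by applying to $f_p$ the $md$-dimensional space of operators spanned by the $x^i\partial^j$ with $i<d$ and $j<m$. That space contains the operators
\[
x^i\partial^jL,\qquad i<d-\beta,\quad j<m-\alpha,
\]
which are linearly independent because the Weyl algebra has no zero divisors. Modulo $x^s$, the operator $x^i\partial^jL$ sends $f_p$ to $x^ic^{(j)}$, a polynomial of degree less than $d$. Therefore
\[
\dim V_p\leq md-(m-\alpha)(d-\beta)+d\leq(\alpha+1)d+\beta m\leq\frac{\nu}{4}.
\]
The number of such primes $p\leq y$ is $O(\pi(y)\log K/m)$, and $m\gg K/(\beta+1)$.
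\end{proof}

\begin{proof}[Proof of Corollary \ref{corlin}]
We may assume $K_0\geq4000$, and we discard the primes $p\leq2y^{1/3}+3$. Write $e_j=B_{p-1-j}/(p-1-j)!$ modulo $p$. Wilson's theorem gives $f_p=-\sum_je_jx^j/j!$.

Suppose $e_1,\ldots,e_{2K}$ satisfy a recurrence of order at most $K/4000$. Let $K'$ be the largest power of $2$ not exceeding $K$. Then $f_p$ satisfies \eqref{ode} modulo $x^{K'}$, with $\beta=0$ and $\alpha=\lfloor K'/1000\rfloor-1$. By Theorem \ref{thlin}, each $K'$ accounts for $O(\pi(y)\log K'/K')$ primes. Sum over the powers of $2$ between $K_0/2$ and $y^{1/3}$.
\end{proof}

\subsection{Simultaneous non-vanishing}

\begin{proof}[Proof of Theorem \ref{thsparse}]
The bound is trivial if $u>K/126$. Otherwise, apply Theorem \ref{thrank} with
\[
m=d=1,\qquad E=\left\lfloor\frac{K}{126u}\right\rfloor,\qquad F=\left\lceil\frac{8u}{E}\right\rceil.
\]
Since $u\geq\sqrt K$, we have $E\leq u$, and so $8u\leq EF\leq9u$. The number $\nu=|\Lambda|$ counts the coprime pairs in an $E\times F$ box. It is at least $EF\big(1-\sum_{q\text{ prime}}q^{-2}\big)\geq EF/2$. Hence $4u\leq\nu\leq9u$ and $s=14E\nu\leq K$.

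Modulo $x^s$, every $f_p(\lambda x)$ is a combination of the powers of $x$ that occur in $f_p$. If there are at most $u$ of these below $x^K$, then $\dim V_p\leq u\leq\nu/4$. Finally,
\[
\frac{F^2}{\nu}\ll\frac{u}{E^2}\ll\frac{u^3}{K^2}.\qedhere
\]
\end{proof}

\section{Non-linear equations}\label{secnon}
We now run the argument with products of the functions $\partial^jg_1$. Throughout this section $m=\alpha+2$. For a positive integer $D$, put
\[
\mu=\binom{D+m+1}{m+1},\qquad\theta=(m+1)D,\qquad s=D+2\theta\mu+1.
\]
Let $W_p\subset\F_p[x]/(x^s)$ be the span of the products of at most $D$ factors taken from $x,f_p,f_p',\ldots,f_p^{(m-1)}$, with repetition allowed.

\begin{proposition}\label{propnon}
For $\gamma\geq1$, the primes with $\dim W_p\leq\gamma$ have upper density $O(D\gamma\log s/\mu)$.
\end{proposition}

\begin{proof}
Let $y$ tend to infinity. Let $n$ be the least integer for which $N=2\theta n$ is at least $8D\gamma y/\mu$. Let $\cB$ be the set of the $\mu$ monomials of total degree at most $D$ in $x,Y_{1,0},\ldots,Y_{1,m-1}$. Its span is $T$-stable, because $\partial^j\rho_1$ has degree at most $1$ in $x$. We take the $R=\mu N/2$ rows attached to
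\begin{equation}\label{rowsnon}
\binom tk\varphi_1(t)^\theta\,\omega(r,x),\qquad 0\leq k<\theta n,\quad\omega\in\cB.
\end{equation}

A linear relation among these rows would give $(2\theta\mu+1)(n-\mu)\leq\mu(2\theta n+\kappa)$ by Proposition \ref{propzero}, with $\kappa$ independent of $n$. So the rows are independent once $y$ is large.

For $j<m$ and $r\leq n$ we have
\[
\varphi_1(t)^{m+1}\,\partial^jg_1(r,x)=(-1)^j(j+1)!\sum_{0<l<r}l\left(\frac{\varphi_1(t)}{t-(r-l)}\right)^{j+2}\varphi_1(t)^{m-1-j}.
\]
So, up to a power of $x$, each function \eqref{rowsnon} is an integer combination of products of $\binom tk$ with $\theta$ blocks of length $n$. The absolute values of the integers involved sum to at most $(m!\,n^2)^D$. By Lemma \ref{lemden}, for large $y$ the entries have the common denominator $\Omega(N,s)\,\Omega(n,s)^\theta$, and Lemma \ref{lemcount} applies with $\Theta=O(N\log s)$.

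Suppose $N<p\leq y$ and $\dim W_p\leq\gamma$. By \eqref{key}, we have $\partial^jg_1\equiv f_p^{(j)}(x)-\Psi_p^{(j)}(t)$ modulo $(p,x^s)$. So every function \eqref{rowsnon} reduces into the span of the functions $t^e\,v(x)$, with $e<N+Dp$ and $v\in W_p$. The rank modulo $p$ is thus at most $2Dy\gamma\leq\mu N/4=R/2$.

Including the primes $p\leq N$, we conclude that $O(N\log s/\log N)$ primes up to $y$ have $\dim W_p\leq\gamma$. Since $N\sim8D\gamma y/\mu$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thalg}]
We may assume that $K$ is large in terms of $\alpha$ and $\delta$. Let $D$ be the largest integer with $\delta(s+1)\leq K$. Since $s\asymp_\alpha D^{\alpha+4}$, we have $D\gg_{\alpha,\delta}K^{1/(\alpha+4)}$ and $s\geq\delta$.

Let $p>\delta$ be a prime for which a polynomial $P$ as in the theorem exists. It has at most $\delta$ irreducible factors, so one of them vanishes at $(x,f_p,\ldots,f_p^{(\alpha)})$ modulo $x^{s+1}$. Replace $P$ by that factor. Since $s\geq\delta$, the new $P$ involves one of the variables $X_j$. Let $X_e$ be the last one it involves, and put
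\[
P'=\frac{\partial P}{\partial x}+\sum_{j\leq e}X_{j+1}\frac{\partial P}{\partial X_j}.
\]
Both $P$ and $P'$ vanish at $(x,f_p,\ldots,f_p^{(m-1)})$ modulo $x^s$, and their degrees $\delta_1$, $\delta_2$ lie between $1$ and $\delta$. The coefficient of $X_{e+1}$ in $P'$ is $\partial P/\partial X_e$. It is non-zero because $p>\delta$, and its degree is too small for $P$ to divide it. So $P$ and $P'$ are coprime.

Among the polynomials of degree at most $D$ in the $m+1$ variables $x,X_0,\ldots,X_{m-1}$, the multiples of $P$ and the multiples of $P'$ therefore meet in the multiples of $PP'$. It follows that $\dim W_p$ is at most the coefficient of $z^D$ in
\[
\frac{(1-z^{\delta_1})(1-z^{\delta_2})}{(1-z)^{m+2}}.
\]
This coefficient is at most $\gamma=\delta^2\binom{D+m-1}{m-1}$. For this $\gamma$ we have $D\gamma/\mu=O_{\alpha,\delta}(1/D)$, and Proposition \ref{propnon} completes the proof.
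\end{proof}

\begin{thebibliography}{FLSZ26}

\bibitem[Bac26]{Bac26}
H.~Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531 (2026).

\bibitem[Che26]{Che26}
E.~Chen, C.~Cummins, B.~Eltschig, et al., \emph{Almost all primes are partially regular}, arXiv:2602.05090 (2026).

\bibitem[Fis21]{Fis21}
S.~Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv preprint (2021).

\bibitem[FLSZ26]{FLSZ26}
S.~Fischler, L.~Lai, J.~Sprang, and W.~Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156 (2026).

\bibitem[FSZ19]{FSZ19}
S.~Fischler, J.~Sprang, and W.~Zudilin, \emph{Many odd zeta values are irrational}, Compos. Math. \textbf{155} (2019), 938--952.

\bibitem[Gla00]{Gla00}
J.~W.~L. Glaisher, \emph{On the residues of the sums of the inverse powers of numbers in arithmetical progression}, Quart. J. Pure Appl. Math. \textbf{32} (1900), 271--288.

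\bibitem[H\"ol87]{Hol87}
O.~H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887), 1--13.

\bibitem[KZ]{KZ}
M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}, to appear in the Proceedings of the 17th MSJ-SI Conference on Modular Forms and Multiple Zeta Values.

\bibitem[LY20]{LY20}
L.~Lai and P.~Yu, \emph{A note on the number of irrational odd zeta values}, Compos. Math. \textbf{156} (2020), 1699--1717.

\bibitem[Mat26]{Mat26}
T.~Matsusaka, \emph{One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, arXiv:2611.36287 (2026).

\bibitem[NW26]{Qua26}
\emph{More than one quarter of primes are non-Wolstenholme}, arXiv:2612.34727 (2026).

\bibitem[Ros16]{Ros16}
J.~Rosen, \emph{The MHS algebra and supercongruences}, arXiv preprint (2016).

\bibitem[Ros18]{Ros18}
J.~Rosen, \emph{Sequential periods of the crystalline Frobenius}, arXiv:1805.01885 (2018).

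\bibitem[Shi89]{Shi89}
A.~B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter Studies in Mathematics 12, de Gruyter, Berlin, 1989.

\end{thebibliography}
\end{document}
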